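# A short proof that ergodic exchangeable measures on Markov subshifts are Gibbs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson and Nakada proved that a globally supported, ergodic, exchangeable measure on a strongly aperiodic, irreducible, multidimensional topological Markov shift is a Gibbs measure for a site potential. We give a short proof, which trades a local change for a distant one and does not need irreducibility. We also show that strong irreducibility implies strong aperiodicity.

## Introduction

Fix a finite set $S$ of spins and a subshift $X\subset S^{\mathbb Z^d}$. Two points of $X$ are in the *tail relation* $\mathfrak T$ if they differ at finitely many sites. They are in the *exchangeable relation* $\mathcal E\subset\mathfrak T$ if one is a finite rearrangement of the other. A measure is *exchangeable* if it is $\mathcal E$-invariant, and *global* if it charges every nonempty open set.

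On the full shift, the ergodic exchangeable probabilities are the i.i.d. measures [HS]. For one-dimensional Markov shifts, see [PS] (shift invariant measures) and [ANS] (one-sided shifts). The main theorem of Aaronson and Nakada [AN, theorem 2] applies in every dimension. Under an aperiodicity condition, it identifies the global, ergodic, exchangeable measures as Gibbs measures for site potentials. Their theorem 1 reaches the same conclusion for tail nonsingular measures. We prove both in full, with fewer hypotheses.

The proofs in [AN] extend the measure to a $\sigma$-finite measure on a skew product and compare it with its translates. Their theorem 1 then needs topological essential values. Their theorem 2 needs a local finiteness estimate and an approximation argument for mutually singular measures.

Our proof of theorem 2 uses only probabilities of cylinders in $X$. Suppose that a local change $u\to v$ and a distant change $a\to b$ alter the spin counts in the same way. Making the first while undoing the second is a rearrangement, so
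$$p([u]\cap[b])=p([v]\cap[a]).$$
Distant events are almost independent, so $p[v]/p[u]\approx p[b]/p[a]$ as long as $p[a]$ is not small. In the limit, this is the Gibbs property. Aperiodicity supplies enough distant changes with $p[a]$ not small.

Exchanging particles with a distant region is an old idea, familiar from de Finetti's theorem and from the theory of canonical Gibbs states ([G1], [AGL]). Related asymptotic arguments appear in [ANS] and, for the converse problem, in [S]. The asymptotic independence of tail trivial measures is from [LR]. From [AN] we keep the plan of forming a subgroup of good values and showing by a pigeonhole argument that it is not proper. What changes is the definition of this subgroup, which here yields the Gibbs property directly.

Definitions are in §0, statements in §1, and the proofs of theorems 1 and 2 in §2 and §3. The supplementary §4 concerns the equilibrium measures of the third theorem of [AN].

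## §0 Definitions

### 0.1 Markov shifts and moves

For finite $F\subset\mathbb Z^d$, let $X_F$ be the set of restrictions $x_F$ of points $x\in X$. For $a\in X_F$, put $[a]:=\{x\in X: x_F=a\}$. Let $\partial F$ be the set of sites of $F$ having a neighbour outside $F$, in the maximum norm.

A *move* on $F$ is a pair $(a,b)$ in $X_F$ such that overwriting $a$ by $b$ is a bijection $\pi_{a,b}:[a]\to[b]$. Such pairs are called compatible in [AN].

A *topological Markov shift* (TMS) is a subshift given by nearest neighbour constraints. We use these constraints only through the Markov property stated in [AN, 0.1]:

- if $a,b\in X_F$ agree on $\partial F$, then $(a,b)$ is a move.

(For constraints on blocks of side three or more, this requires $\partial F$ to be a correspondingly thicker layer. With that reading, our proofs apply to every subshift of finite type.)

There are countably many moves. Each $(x,y)\in\mathfrak T$ is realized by one of them, namely $(x_F,y_F)$ for a large cube $F$. Reverses and translates of moves are moves, and so is any pair $(a,a)$.

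If $(a,b)$ and $(u,v)$ are moves on disjoint sets, performing both maps $[a]\cap[u]$ bijectively onto $[b]\cap[v]$. When these sets are nonempty, we denote the combined move by $(au,bv)$.

The shift $X$ is *strongly irreducible* if, for some $r>0$, any two configurations of $X$ on finite sets at distance at least $r$ occur together in a point of $X$.

### 0.2 The cocycle of a site function

Let $\mathbb G$ be a countable Abelian group and let $G:S\to\mathbb G$. Put
$$\Psi(x,y):=\sum_j\big(G(y_j)-G(x_j)\big)\quad\text{for }(x,y)\in\mathfrak T,\qquad \mathcal R:=\{(x,y)\in\mathfrak T:\Psi(x,y)=0\}.$$
The same sum over $j\in F$ defines the *value* $\Psi(a,b)$ of a move on $F$. Values add when moves are combined. Let $\mathbb H\le\mathbb G$ be the group generated by the values of all moves.

If $\mathbb G=\mathbb Z^S$ and $G(s)$ is the unit vector at $s$, then $\mathcal R=\mathcal E$.

### 0.3 Measures

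A *holonomy* of an equivalence relation is a Borel bijection between Borel sets whose graph lies in the relation. A probability $p$ on $X$ is

- *invariant* for the relation if its holonomies preserve $p$;
- *nonsingular* if its holonomies preserve null sets;
- *ergodic* if its invariant Borel sets have measure $0$ or $1$.

Given a homomorphism $H:\mathbb G\to\mathbb R$, we call $p$ *$H\circ G$-conformal* (or Gibbs for the site potential $H\circ G$) if it is $\mathfrak T$-nonsingular and every $\mathfrak T$-holonomy $\Phi$ satisfies
$$\frac{dp\circ\Phi}{dp}(x)=e^{H(\Psi(x,\Phi x))}\quad\text{a.e.}$$
For this it suffices that
$$p[v]=e^{H(\Psi(u,v))}\,p[u]\qquad\text{for every move }(u,v).\tag{1}$$
Indeed, applied to the moves $(uc,vc)$, (1) gives $p(\pi_{u,v}C)=e^{H(\Psi(u,v))}p(C)$ for cylinders $C\subset[u]$, hence for Borel sets. Every holonomy splits into countably many restrictions of maps $\pi_{u,v}$.

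It also suffices to construct $H$ on $\mathbb H$. Since $\mathbb R$ is divisible, $H$ then extends to $\mathbb G$.

### 0.4 Tail triviality

Let $\mathcal F_n$ be the $\sigma$-algebra generated by the coordinates outside $[-n,n]^d$. A probability $p$ is *tail trivial* if it is trivial on $\bigcap_n\mathcal F_n$. Sets in this intersection are $\mathfrak T$-invariant, so every $\mathcal R$-ergodic measure is tail trivial.

If $p$ is tail trivial, the reverse martingale theorem gives, for each Borel set $C$,
$$\sup_{A\in\mathcal F_n}|p(C\cap A)-p(C)p(A)|\le\big\|E(1_C\mid\mathcal F_n)-p(C)\big\|_1\longrightarrow0.\tag{2}$$

## §1 Main results

In theorems 1 and 2, $X$ is a $\mathbb Z^d$-TMS, $G$, $\Psi$ and $\mathcal R$ are as in 0.2, and $p$ is a probability on $X$.

### 1.1 Tail nonsingular measures

**Theorem 1.** *If $p$ is global, $\mathfrak T$-nonsingular, $\mathcal R$-invariant and $\mathcal R$-ergodic, then $p$ is $H\circ G$-conformal for some homomorphism $H:\mathbb G\to\mathbb R$.*

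**Remark.** This is [AN, theorem 1] without its assumptions that $X$ is irreducible and $\mathfrak T$ is topologically transitive.

### 1.2 Strongly aperiodic shifts

Following [AN], call $G$ *strongly aperiodic* if each proper subgroup $\mathbb K$ of $\mathbb H$ admits a finite set $F$ with this property: for every $a\in X_F$, some $b\in X_F$ agrees with $a$ on $\partial F$ and has $\Psi(a,b)\notin\mathbb K$. The shift $X$ is *strongly aperiodic* if all site functions are.

**Theorem 2.** *Let $G$ be strongly aperiodic. If $p$ is global, $\mathcal R$-invariant and tail trivial, then $p$ is $H\circ G$-conformal for some homomorphism $H:\mathbb G\to\mathbb R$.*

**Remarks.**

1) By 0.4, this contains [AN, theorem 2], where $p$ is $\mathcal R$-ergodic and $X$ is strongly aperiodic and irreducible. Shift invariance of $p$ is not assumed.

2) By proposition 3.1, theorem 2 applies to every site function on a strongly irreducible TMS. On such a shift, every global, ergodic, exchangeable probability is therefore Gibbs for a site potential.

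### 1.3 Spectra of equilibrium measures

Let $T$ denote the shift action, and let $\phi$ be a function of finitely many coordinates. A *$\phi$-equilibrium measure* is an ergodic, $T$-invariant probability $\mu$ maximizing the pressure $h_\mu+\int\phi\,d\mu$. Let $\sigma$ be the shift on $\{+,-\}^{\mathbb Z}$.

**Theorem 3.** *The conclusion below holds for*

1. *some strongly irreducible, strongly aperiodic $\mathbb Z^3$-TMS $Z$, with $\phi=0$;*
2. *$Z=\{-1,1\}^{\mathbb Z^3}$, with some nearest neighbour potential $\phi$.*

*For each ergodic, $\sigma$-invariant probability $\nu$, there is a $\phi$-equilibrium measure $P_\nu$ on $Z$ with an invariant orthogonal splitting*
$$L^2(P_\nu)=L^2(\nu)\oplus M,$$
*where $T_k$ acts on $L^2(\nu)$ as $\sigma^{k_3}$, and $T_k\to0$ weakly on $M$ as $k\to\infty$.*

The relation to the spectral abundance asserted in [AN, theorem 3] is explained at the end of §4.

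## §2 The Radon–Nikodym cocycle and the proof of theorem 1

For a $\mathfrak T$-nonsingular $p$, there is a Borel function $L:\mathfrak T\to\mathbb R$ such that $\frac{dp\circ\Phi}{dp}(x)=e^{L(x,\Phi x)}$ a.e. for every holonomy $\Phi$, and $L(x,z)=L(x,y)+L(y,z)$ off a null set [FM].

**Proof of theorem 1.** By nonsingularity, each null set lies in a $\mathfrak T$-invariant null set. So there is a $\mathfrak T$-invariant conull set $Y$ on which $L$ is a cocycle and, by $\mathcal R$-invariance, vanishes on $\mathcal R$.

Let $V=-V$ be the set of values of moves. For $g\in V$, let $Y_g$ be the set of $x\in Y$ having a tail equivalent point $y$ with $\Psi(x,y)=g$, and put $f_g(x):=L(x,y)$.

If $(x,x')\in\mathcal R$ and $\Psi(x,y)=\Psi(x',y')=g$, then $(y,y')\in\mathcal R$, whence $L(x,y)=L(x',y')$. Thus $f_g$ is well defined, and both $Y_g$ and $f_g$ are $\mathcal R$-invariant. They are Borel because there are countably many moves.

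The set $Y_g$ contains $Y\cap[u]$ for any move $(u,v)$ of value $g$, so it has positive measure. By ergodicity it is conull, and $f_g$ is a.e. equal to a constant $H(g)$. After removing another invariant null set, we have $Y_g=Y$ for all $g\in V$, and $L=H\circ\Psi$ on $Y$.

Given $g,h\in V$ and $x\in Y$, we can now choose $y$ with $\Psi(x,y)=g$ and then $z$ with $\Psi(y,z)=h$. This shows that $g+h\in V$ and $H(g+h)=H(g)+H(h)$. So $V=\mathbb H$ and $H$ is a homomorphism. ∎

## §3 Distant moves and the proof of theorem 2

A sequence of moves $(a_n,b_n)$ on sets $F_n$ *escapes* if each finite set meets only finitely many $F_n$.

**Proof of theorem 2.** Let $\mathbb K\subset\mathbb H$ be the set of those $g$ for which there is an escaping sequence of moves $(a_n,b_n)$, each of value $g$, with $\inf_n p[a_n]>0$. We call such a sequence a *witness* for $g$.

**Step 1.** *For $g\in\mathbb K$, the ratio $p[v]/p[u]$ is the same for all moves $(u,v)$ of value $g$.*

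Take a witness for $g$ and pass to a subsequence, so that $p[a_n]\to\alpha>0$ and $p[b_n]\to\beta$. Let $(u,v)$ have value $g$. For large $n$, the moves $(u,v)$ and $(b_n,a_n)$ are on disjoint sets, and their values sum to zero. Performing both is an $\mathcal R$-holonomy, so
$$p([u]\cap[b_n])=p([v]\cap[a_n]).$$
Letting $n\to\infty$ and using (2), we get $\beta\,p[u]=\alpha\,p[v]$. Since $p$ is global, $p[u]$ and $p[v]$ are positive. Hence $p[v]/p[u]=\beta/\alpha>0$. Denote this number by $e^{H(g)}$.

**Step 2.** *$\mathbb K$ is a group and $H:\mathbb K\to\mathbb R$ is a homomorphism.*

The moves $(s,s)$ at distant single sites, with $s$ a most probable spin there, witness $0$. If $(a_n,b_n)$ witnesses $g$, then $(b_n,a_n)$ witnesses $-g$, because $p[b_n]=e^{H(g)}p[a_n]$.

Now let $(a_n,b_n)$ and $(u_n,v_n)$ witness $g$ and $h$, with $p[a_n],p[u_n]>\varepsilon>0$. By (2), for each $n$ there is $m\ge n$ such that $(a_n,b_n)$ and $(u_m,v_m)$ are on disjoint sets and $p([a_n]\cap[u_m])>\varepsilon^2$. The combined moves $(a_nu_m,b_nv_m)$ witness $g+h$. Applying step 1 to one move at a time,
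$$p[b_nv_m]=e^{H(h)}p[b_nu_m]=e^{H(h)+H(g)}p[a_nu_m].$$
Thus $H(g+h)=H(g)+H(h)$.

**Step 3.** *$\mathbb K=\mathbb H$.*

Otherwise, strong aperiodicity provides a finite set $F$ and, for each $a\in X_F$, a move $(a,b_a)$ with value outside $\mathbb K$. For every $k\in\mathbb Z^d$, some $a\in X_F$ occurs on $F+k$ with probability at least $1/|X_F|$. One and the same $a$ does so for infinitely many $k$. The corresponding translates of $(a,b_a)$ witness $\Psi(a,b_a)$, a contradiction.

Every move therefore has its value in $\mathbb K$, and step 1 gives (1). ∎

The next proposition verifies the hypothesis of theorem 2 for mixing $\mathbb Z$-TMS's and for the iceberg and beach models, which are treated separately in [AN, §3].

**Proposition 3.1.** *A strongly irreducible TMS is strongly aperiodic.*

**Proof.** Fix $G$ and a proper subgroup $\mathbb K$ of $\mathbb H$. Some move $(u,v)$, on a set $E$, has value outside $\mathbb K$. Choose a cube $F\supset E$ with $\partial F$ at distance at least $r$ from $E$.

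Given $a\in X_F$, there is $z\in[u]$ agreeing with $a$ on $\partial F$. Both $b:=z_F$ and $b':=(\pi_{u,v}z)_F$ agree with $a$ on $\partial F$, and
$$\Psi(a,b')-\Psi(a,b)=\Psi(u,v)\notin\mathbb K.$$
So one of $\Psi(a,b)$, $\Psi(a,b')$ lies outside $\mathbb K$. ∎

## §4 Layered measures and the proof of theorem 3

The layered shift below is from [BS2], and the measures $P_\nu$ are those of [AN]. We compute their covariances directly, in place of the tail ergodic decomposition used there. As in [AN], the input is a $\mathbb Z^2$-TMS $X$ and a potential $\phi$ with two distinct mixing equilibrium measures $P_+$ and $P_-$. These exist

1. for $\phi=0$ on a suitable strongly irreducible $X$ ([BS1], [BS2]);
2. for the Ising potential $\phi(x)=\beta x_0(x_{e_1}+x_{e_2})$ on $\{-1,1\}^{\mathbb Z^2}$, with $\beta$ large (see [G2]).

**Proof of theorem 3.** Let $Z:=X^{\mathbb Z}$ be the shift whose horizontal layers are arbitrary points of $X$, and evaluate $\phi$ on layer $0$. In case 1, $Z$ is strongly irreducible, hence strongly aperiodic. Put
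$$P_\eta:=\prod_{\ell\in\mathbb Z}P_{\eta_\ell}\quad\big(\eta\in\{+,-\}^{\mathbb Z}\big),\qquad P_\nu:=\int P_\eta\,d\nu(\eta).$$
Then $P_\nu$ is $T$-invariant. Since $P_+\perp P_-$, the sequence $\eta$ is a.s. a function of the configuration. So $L^2(\nu)$ is an invariant subspace of $L^2(P_\nu)$, on which $T_k$ acts as $\sigma^{k_3}$. Let $M$ be its orthogonal complement.

Let $f,g$ depend on finitely many coordinates. The covariance of $f$ and $g\circ T_k$ under $P_\eta$ vanishes for large $|k_3|$, since layers are independent. For each remaining $k_3$ it tends to $0$ as $(k_1,k_2)\to\infty$, since products of mixing measures are mixing.

The $\nu$-integral of this covariance is $\langle f_M,g_M\circ T_k\rangle$, where the subscript denotes projection on $M$. By bounded convergence and density, $T_k\to0$ weakly on $M$. In particular, invariant functions lie in $L^2(\nu)$, and $P_\nu$ is ergodic.

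Let $m$ be the common, maximal pressure of $P_\pm$ on $X$. By subadditivity, an invariant measure on $Z$ has entropy at most that of its marginal on one layer, so its pressure is at most $m$. Concavity of entropy on cubes gives
$$h_{P_\nu}\ge\nu(\eta_0=+)\,h_{P_+}+\nu(\eta_0=-)\,h_{P_-}.$$
So $P_\nu$ has pressure $m$. ∎

**Remark.** By theorem 3, all eigenfunctions of $P_\nu$ lie in $L^2(\nu)$. So do all rigid functions, meaning those $f$ with $f\circ T_{k}\to f$ along some sequence $k\to\infty$. This gives the five spectral behaviours of [AN, theorem 3] in the following form.

| $\nu$ | $P_\nu$ |
|---|---|
| of period two | has a nontrivial rational eigenvalue |
| Sturmian | has no nontrivial rational eigenvalue, but is not weakly mixing |
| nontrivial, weakly mixing and rigid | is weakly mixing, with a nontrivial rigid set |
| Chacon's (mildly mixing, not mixing) | is not mixing, and has no nontrivial set rigid along a sequence with $\lvert k_3\rvert\to\infty$ |
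| a point mass | is mixing |

The wording of the second and fourth rows matters. Unless $\nu$ is a point mass, $\{\eta_0=+\}$ is a nontrivial set fixed by $T_{(1,0,0)}$. Hence these measures, here and in [AN], are not totally ergodic in the sense that every $T_k$ with $k\neq0$ is ergodic. Nor are they mildly mixing when rigidity is tested along arbitrary sequences $k\to\infty$. We do not prove spectral abundance with those stronger meanings. Theorems 1 and 2 are independent of this section.
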